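# ReCom on the square grid is reducible, but mixes in a bounded number of steps from a typical start

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recombination (ReCom) chain for dividing the n×n grid into a fixed number k of districts. For every k ≥ 14, every population tolerance from 0 to 5%, and all large admissible n, we construct a plan that no recombination move can change. This disproves two conjectures of Tucker-Foltz. Nevertheless, for every k and every positive tolerance, heat-bath ReCom approaches the spanning tree distribution in a number of steps independent of n. This holds from most starting plans and from a seed made by recursive splitting. From that seed, Reversible ReCom mixes in O(n²) proposals.

## 1. Introduction

Let V be the set of N = n² cells of side 1/n that tile Q = [0,1]². Two cells are adjacent if they share a side. For W ⊂ V, let τ(W) be the number of spanning trees of the induced graph. Fix k and a tolerance ε, and put

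L = ⌈(1−ε)N/k⌉, U = ⌊(1+ε)N/k⌋.

A *plan* is an ordered partition x = (D₁,…,D_k) of V into connected *districts* with sizes in [L,U]. The *spanning tree distribution* is π(x) ∝ ∏τ(Dᵢ).

A *recombination move* [7] replaces two adjacent districts by a *legal split* of their union W, that is, by two connected parts with sizes in [L,U]. A plan is *locked* if no move changes it, apart from relabelling. Write

μ_W(D,D′) = τ(D)τ(D′)/τ(W),

and let Z(W) be the sum of μ_W over ordered legal splits. We consider two chains, both reversible for π.

- **Heat-bath ReCom**, P, picks a uniform pair of districts. If they are adjacent, it draws a legal split with probability μ_W/Z(W).
- **Reversible ReCom** [5], P_rev, moves to each legal ordered split of each adjacent pair with probability μ_W/(mk²), and otherwise stays put. Here m bounds the number of edges at which a spanning tree of W can be legally cut. Thus Z(W) ≤ 2m, and m = N is always valid.

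The *recursive seed* σ is the law of the following plan. Put R₀ = V. For j = 1,…,k−1, split R_{j−1} into (D_j,R_j) with probability proportional to μ_{R_{j−1}}, subject to ||D_j| − N/k| ≤ εN/k². Restart if this is impossible. Finally put D_k = R_{k−1}.

### Previous results

Procaccia and Tucker-Foltz [13] showed that π favours plans with short boundaries. They noted that applying this to ReCom presupposes mixing, and that even connectivity of the state space was open on the square grid.

*Connectivity.* It is known for k = 3 with deviations of one vertex, by Cannon [4] on the triangular lattice and by Akitaya, Dituro, Gonczi, Korman, Souvaine, Stock and Tóth on the square lattice (see [14]). It is also known for k = 3 on 3×n grids [8], on Hamiltonian graphs with 100% tolerance [3], and in a continuous polygonal model [2].

Tucker-Foltz [14] found exactly balanced locked plans on square grids with districts of 3 to 6 cells. He obtained larger districts on infinite grids and on vertex-weighted grids. He conjectured that, for each fixed k, the exactly balanced state space is connected for large n (his Conjecture 1.2). He also conjectured that locked plans on finite grids have bounded district size.

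*Mixing.* Exponential lower bounds are known on specially shaped subgraphs of the grid [6]. As [1] reports, the observed fast mixing of ReCom has had no theoretical support. For fixed k, a different algorithm samples π in polynomial time [15].

### New results

**Theorem 1.** Let k ≥ 14 and 0 ≤ ε ≤ 1/20. For all sufficiently large n, with k | n² if ε = 0, the n×n grid has a locked plan.

Both conjectures of [14] are therefore false. For these parameters no variant of ReCom mixes from every start, even with a 5% tolerance.

Below, ‖·‖ denotes total variation distance.

**Theorem 2.** Let k ≥ 2, 0 < ε < 1 and δ > 0. There are t and n₀, depending only on k, ε and δ, such that for all n ≥ n₀:

(a) Σₓ π(x) ‖Pᵗ(x,·) − π‖ ≤ δ;

(b) ‖σPᵗ − π‖ ≤ δ;

(c) ‖σP_rev^{mt} − π‖ ≤ δ.

Parts (b) and (c) also hold for every initial law bounded by Mπ, with t and n₀ depending also on M.

In particular, one component of the state space has π-measure 1 − o(1).

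The constant t is not explicit. Theorem 2 does not cover exact balance, growing k, or the original nonreversible chain. Theorem 1 covers all versions of the chain.

## 2. Locked plans

Each district will consist of large *rooms* joined by *wires* of width one. Each room will be fenced in by a wire of a single other district. Masses are arranged so that cutting a fence always creates an oversized district. The use of thin corridors was suggested by the large examples in [14].

### 2.1 The adjacency graph

Start with the octahedron on six *core* vertices x_±, y_±, z_±. Orient its edges x→y, y→z and z→x. Every face (x_a,y_b,z_c) is a directed triangle, and incoming and outgoing edges alternate around each vertex. Assign ranks:

| Edges | Rank |
|---|---|
| z→x₊ and x₊→y | 0 |
| y→z | 1 |
| z→x₋ | 2 |
| x₋→y | 3 |

The *special corner* of the face (x_a,y_b,z_c) is y_b if a = +. If a = −, it is z_c when b ≠ c and x₋ when b = c. By inspection:

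**(∗)** At each special corner, the outgoing edge has higher rank than the incoming edge. The eight special corners have distinct outgoing edges.

In each face insert a *filler* vertex, with edges directed to the three corners. Call its edge to the special corner *light*.

Now choose one face, with filler T₁ and nonspecial corners S, S′. For 1 ≤ i < k−13, insert a further filler T_{i+1} in the triangle TᵢSS′. Give it a light edge to Tᵢ and edges to S and S′.

All edges that are not light are *heavy*. We have an oriented simple triangulation with k vertices, which will be the districts. Every vertex has exactly two outgoing heavy edges, and every heavy edge ends at a core.

List the cores first and then the fillers in order of insertion. Give size U to an initial segment of the list, an intermediate size to at most one further district, and size L to the rest, so that the total is N. Since 6U + (k−6)L ≤ N ≤ kU for large n, all cores can have size U. Consequently

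every edge A→B has |B| = U or |A| = L. (1)

Note also that L > 0.9U.

### 2.2 A topological map

Take the map on the sphere dual to the triangulation. Districts are closed discs and meet three at a time at *triple points*. An edge A→B becomes an arc of common boundary, called an *out-contact* of A and an *in-contact* of B.

Divide each district into two rooms joined by a *band*. The band is a rectangle ruled by *rungs* joining its two long sides. Its two end rungs are *mouths*. There is one room for each heavy out-contact, and the boundary of that room, apart from its mouth, lies in the interior of that contact.

All triple points now lie on the long sides of bands. We place them on distinct rungs, and we are free to choose how those on opposite sides interleave. We also mark some rungs, where side branches called *spurs* will be attached later.

**Fillers.** Call the side carrying the light out-contact the lower side. The upper side carries either a single triple point or a light in-contact. Mark a rung whose lower end is interior to the light out-contact, and whose upper end is that triple point or is interior to that in-contact. The spur will leave from the lower end.

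**Cores.** Moving inward from the room of an outgoing edge e, arrange to meet the following, in order.

1. If e is the outgoing edge of a special corner, the two ends of the light in-contact at that corner. The first is also an end of contact e. Mark the rung through the second. The spur will leave from the opposite end of this rung, which lies in contact e.
2. The remaining end or ends of contact e.
3. An interval of rungs called the *coil* of e.

All other triple points of the core lie between its two coils. By (∗), step 1 concerns at most one corner for each e.

**Gluing.** In a heavy contact A→B, the side belonging to A consists of a piece of band, a room boundary, and another piece of band. The side belonging to B is all band. Identify the two sides so that the two band pieces of A meet only tiny intervals at the ends of B's side.

Rungs join end to end across contacts to form *transversals*, which stop when they reach a room. A transversal is *singular* if it meets a triple point or a mouth.

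**Claim.** Transversals contain boundedly many rungs.

By continuity it suffices to treat nonsingular ones. Call a passage from the band of A into the band of B *forward* if A→B. After a forward passage, consider the far end of the rung in B.

- If the contact was light, the far end lies in an out-contact of B.
- If it was heavy, then B is a core and the rung is very close to an end of the contact. Its far end lies either in an out-contact, or in a heavy in-contact away from the ends of that contact. In the second case it reaches a room. If A is also a core, the first case occurs only at a special corner, where the rank increases by (∗).

Thus a forward passage is followed by a room or by another forward passage. Fillers point to earlier districts in the list, and cores point to cores. So a room is reached within k+4 passages. Every passage between bands is forward in one of its two directions, which proves the claim.

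After a small perturbation of the gluings, no transversal connects one singular feature to another or to itself. Cut along the singular transversals. The union of the bands falls into finitely many rectangles, which we call *cables*. Each cable is a stack of parallel pieces of bands, its wires. Consecutive wires belong to different districts.

Three cables meet at each triple point and at each mouth. The cables are thus the edges of a plane graph X whose faces are the rooms. This graph is connected, because the rooms are disjoint discs. Each coil lies in a cable with a single wire.

Finally, at each marked rung grow a side wire ending in a new room. Let it push all the wires on that side of it, like a finger, into the neighbouring room. This is the spur. It adds to X a stem ending in a loop. The boundary of the spur lies entirely in the out-contact from which it left, so no contact is created or destroyed.

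### 2.3 Drawing the map on the grid

Prescribe the following limiting room sizes, in units of U.

- For an outgoing edge of a core without a spur, the room has size 1/2. With a spur, the end room has size 0.3 and the spur room has size 0.2.
- Both end rooms of a filler A have size h_A, a fixed number in (0.35, 0.39). Choose these numbers strictly increasing along T₁,T₂,…. The spur room takes the rest of A, which is more than 0.12.

Draw X inside Q with axis-parallel polygonal edges and with these face areas. Any positive areas with sum 1 can be achieved. Indeed, a rectilinear finger pushed out from an edge can transfer any proper fraction of a face to a neighbouring face. One can therefore collect almost all the area at the root of a spanning tree of the dual graph and then redistribute it.

For large n, replace each edge by its cable, drawn as adjacent lattice paths of width one, with nested L-shapes at bends. At vertices use the following patterns, in which a digit denotes a wire or its room.

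```
triple point with spur        mouth

      ...12...               1111111
      ...12...               1111111
      11112222               2221222
      33333333               ..212..
      44434444               ..212..
      ..434...
      ..434...
```

Any further wires are nested in the dotted corners. At a triple point without a spur, wire 3 and the wires below it run straight. At a spur without a triple point, the wires above wire 3 run straight. Edges may bend, so the drawing of X can be chosen to have these local shapes.

Fill each face with the district that owns its room. The wires use O(n) cells in total. Now lengthen the coil of each core edge e by (4 − rank e)n^{3/2} + O(n) cells. To do so, replace a straight piece by a square wave of constant spacing in a box of side O(n^{3/4}). The teeth on either side remain attached to their rooms.

Room sizes can be adjusted exactly. Build into each cable a sideways step of height about n^{3/4} and another of height 1, each free to slide a distance of order n. With compensating steps, this changes areas by only O(n). Sliding a step of height H by one cell transfers H cells between the adjacent rooms and changes no wire length. Working along a spanning tree of the dual of X, we can make any integer corrections of size O(n^{3/2}) that sum to zero.

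Use this to give every district exactly its prescribed size, and to arrange that the total size of the one or two rooms in the contact of a core edge e is

H_e = U/2 − (4 − rank e)n^{3/2} + O(n). (2)

The result is a plan with exactly the contacts of the topological map.

### 2.4 The plan is locked

Fix an edge A→B and a legal split of A∪B. By (1), both new parts have at most |B| ≤ U cells.

The contact runs along a segment of the wire of B. Let b₁ and b₂ be the end cells of this segment. At each bᵢ hangs a piece of B that is attached to the rest of A∪B only through bᵢ. Call such a cell a *gate*, and call the size of the hanging piece its *load*.

All loads below are at most 0.7U + o(N) < L. A hanging piece is thus too small to contain a district, so it lies in the same new part as its gate.

We claim that b₁ and b₂ lie in one new part B′, and that some gate a of A lies in the other part A′.

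**Heavy edge e from a core.** The last wire cell of A that touches B is a gate a with load U − H_e + O(n). Each end of the contact on B lies either beyond a coil, or at a special corner with outgoing edge e′. The corresponding load is U/2 + O(n) or H_{e′} + O(n). By (∗) and (2), it is at least H_e + n^{3/2} − O(n). So a cannot share a part with b₁ or b₂.

**Heavy edge from a filler.** Now a has load |A| − h_A U + o(N) > 0.51U, and each bᵢ has load U/2 + o(N). The same conclusion follows.

**Light edge to a core.** The filler has gates a₁, a₂ at the two ends of the contact. Up to o(N), the loads of a₁, a₂, b₁, b₂ are h_A U, h_A U, 0.3U, 0.7U. The last load includes the spur of B, which is attached exactly at the end of the contact. Since h_A + 0.7 > 1, both aᵢ are separated from b₂. Since 2h_A + 0.3 > 1, the gate b₁ cannot join them.

**Light edge to a filler.** The four loads are now h_A U, h_A U, h_B U, h_B U, up to o(N). No part can contain three of these gates, so each contains two. There is a fifth gate between b₁ and b₂, at the spur of B, with load |B| − 2h_B U + o(N). Since h_A > h_B, the part containing this gate must contain b₁ and b₂.

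This proves the claim. Now let z be any cell of the segment that is not a gate. On the side away from A, it touches a third district, at least at a corner.

Regard the exterior of Q as part of the outer room, so that A∪B is a disc in the sphere. The pieces hanging at a and b₁, the cell z, and the piece hanging at b₂ touch the boundary of this disc in that cyclic order. If z were in A′, a path in A′ from a to z would cross a path in B′ from b₁ to b₂. Hence z ∈ B′.

Therefore B ⊂ B′. Since |B′| ≤ |B|, the split is the original one. This proves Theorem 1. ∎

## 3. Spanning tree estimates

We show that typical plans have no thin wires or bottlenecks that obstruct the chain. Constants c, C > 0 never depend on n, and n is always large. UST means uniform spanning tree. The *weight* of a partition of a connected set W is ∏τ(Dᵢ)/τ(W).

Let Λ be the Laplacian of W. For f with sum zero, put ℰ_W(f) = ⟨f,Λ⁺f⟩. This is the least energy of a flow with divergence f. It is also the maximum over nonconstant g of ⟨f,g⟩²/Σ_{u∼v}(g(u)−g(v))². Write f(D) = Σ_{v∈D} f(v).

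We use two domination results.

- **Lyons [11, Theorem 6.2].** The determinantal measures of nested subspaces H₁ ⊂ H₂ can be coupled so that the first random set is contained in the second.
- **Subgraph domination.** On disjoint connected subsets of W, the UST of W is stochastically dominated by independent USTs of those subsets. This is the usual monotonicity under edge deletion [12], applied to a connected spanning subgraph in which all other edges are bridges.

The measures in the next lemma are known; see [10].

**Lemma 3.** Let f₁,…,f_r have sum zero on W. For a spanning forest F with components D₀,…,D_r, put d(F) = det(f_a(D_b))_{1≤a,b≤r}. Then

Σ_F d(F)² = τ(W) det⟨f_a,Λ⁺f_b⟩ ≤ τ(W) ∏ℰ_W(f_a).

If the sum is nonzero, a forest with law proportional to d(F)² can be coupled with the UST so that the forest is contained in the tree.

*Proof.* Let ∇ be the edge–vertex incidence matrix and let M have rows f_a. Delete the column of one vertex from both. For an edge set F of size |W|−1−r, the matrix obtained by stacking ∇_F on M has determinant ±d(F) if F is a forest, and 0 otherwise.

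Apply Cauchy–Binet to the coefficient of s^r in det(∇ᵀ∇ + sMᵀM). This gives the identity. The inequality is Hadamard's.

The stacked determinant is a constant multiple of the determinant of ∇_F restricted to ker M. So the forest law is the determinantal measure of ∇(ker M). The UST is that of im ∇, and Lyons's theorem applies. ∎

For r = 1, summing over unordered splits gives

Σ μ_W(D,D′) f(D)² = ℰ_W(f). (3)

### 3.1 Splitting along a prescribed curve

Let Γ be a smooth Jordan curve, and let ρ be so small that the 2ρ-neighbourhood of Γ is a tubular annulus. Let 𝒞(Γ,ρ) be the set of simple cycles of the dual lattice that stay within ρ of Γ and wind around this annulus.

**Lemma 4.** There are c = c(Γ,ρ) > 0 and, for large n, a probability measure ν_Γ on 𝒞(Γ,ρ) with the following property. For every finite connected set of cells W covering the 2ρ-neighbourhood of Γ,

μ_W(W ∩ int γ, W ∖ int γ) ≥ c ν_Γ(γ) for all γ ∈ 𝒞(Γ,ρ).

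*Proof.* We count erased cycles, as in [9, 16]. Let Y be the set of dual vertices within ρ of Γ. For a set S of dual vertices, let [S] be the determinant of the Dirichlet Laplacian on S. Put φ(γ) = [Y∖γ]/[Y].

By duality, the left side is the probability that the UST of the planar dual of W contains γ minus one specified edge. This probability is a product of successive effective resistances. By Rayleigh monotonicity, it decreases when all vertices outside Y are identified. It then equals φ(γ) times the effective conductance between γ and the complement of Y.

That conductance is at least c, since cn disjoint horizontal paths of length at most Cn join the two sets. It remains to show that Σ_γ φ(γ) ≥ c, for we can then take ν_Γ ∝ φ.

Run simple random walk from a vertex v close to Γ until it leaves Y, erasing loops as they form. Consider a simple path ω from v. The expected number of times at which the current loop-erasure equals ω is 4[Y∖ω]/[Y], by the telescoping product of Green functions.

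Hence the expected number of erasures of γ with a given orientation is

φ(γ) Σ_ω [Y∖(γ∪ω)]/[Y∖γ],

where ω ranges over simple paths from v stopped on reaching γ. The sum is the probability that the walk reaches γ before leaving Y, so it is at most 1. Thus 2Σφ(γ) is at least the probability that some winding cycle is erased.

Give the ρ-neighbourhood coordinates in (ℝ/ℤ)×(−1,1), with v near (0,0). In its universal cover, consider the polygonal arc

(0,0), (1/2,0), (1/2,1/2), (5/4,1/2), (5/4,−1/2).

By Donsker's theorem, with probability at least c the lifted walk reaches the far end of a thin neighbourhood of this arc without leaving it. Suppose no winding cycle has been erased by then. The loop-erasure then lifts to a path with the same endpoints in the same neighbourhood. Its projection must cross itself near (1/4,0), which is impossible. ∎

### 3.2 Boundaries occupy little area

For q ≤ n, a *q-block* is a product of two of the index intervals ((i−1)n/q, in/q]. We take q to be a power of 2, or q = n. A *q-region* is a connected union of q-blocks.

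Put f_{BB′} = 1_B/|B| − 1_{B′}/|B′|. For adjacent blocks, a straight flow shows that this function has energy at most 4. By the triangle inequality, any two q-blocks in a q-region K satisfy

ℰ_K(f_{BB′}) ≤ 4q⁴. (4)

**Lemma 5.** For large r, consider the UST of the annulus {r < |z|_∞ ≤ 8r}, in lattice units. With probability at least c, it crosses some dual cycle surrounding the hole exactly once.

*Proof.* Rescale and apply Lemma 4 to the circle of radius 4r. Choose squares B, B′ of side about r/2 in the annulus, one inside the circle and one outside, both away from its neighbourhood. Then ℰ(f_{BB′}) ≤ C. So, with probability at least c, the two-component forest of Lemma 3 has a surrounding cycle as its interface. The coupled UST has just one more edge. ∎

A block is *cut* by a partition if it meets at least two parts.

**Lemma 6.** Fix k, q₀ and α > β > 0. Let K be a q₀-region, and let W ⊂ V be connected and contain K. Consider partitions of W into at most k connected parts, each with at least αN cells in K. Uniformly in W, K and large n:

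(i) their total weight is at most C;

(ii) the weight of those whose cut q-blocks in K cover more than βN cells tends to 0 as q → ∞.

*Proof.* Fix a large power of two R, and call the (q/R)-blocks *superblocks*. Say that an edge set *shields* a q-block if the block lies in a set of cells, interior to its superblock, with at most one edge leaving that set. Let E_q be the event that the unshielded blocks of K cover more than βN cells. This event is increasing.

A block at least √R blocks from the boundary of its superblock is surrounded there by c log R disjoint annuli to which Lemma 5 applies. By subgraph domination, the UST of the superblock fails to shield it with probability at most (1−c)^{c log R}. The remaining blocks occupy a fraction O(R^{−1/2}) of the superblock. So for large R, the expected unshielded fraction is at most β/2.

Subgraph domination by independent USTs on the superblocks, followed by Hoeffding's inequality, gives

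Pr(UST of W ∈ E_q) ≤ exp(−cq²). (5)

Call a level q *rough* for a partition if the event in (ii) occurs. For large q, every part is larger than a superblock. Choose a spanning tree in each part. Every component of this forest that meets a shielding set must use the single edge leaving it. Hence no shielded block is cut, and roughness implies E_q.

Fix a large q₁ and consider the levels q₁, 2q₁, 4q₁, … below n, followed by n. The last level is never rough. At the first level q that is not rough, each part contains a q-block of K, because α > β. There are at most q^{2k} choices of such blocks B₁,…,B_j.

For the functions f_{BᵢB₁}, the corresponding forests have d(F)² = 1. By Lemma 3 and (4), the total weight of these partitions is at most Cq^{6k}.

If q > q₁, the preceding level is rough and is at least q/2. The coupling in Lemma 3 and (5) then improve the bound to Cq^{6k}exp(−cq²/4). Summing over levels proves (i). Summing over q > q₁ proves (ii). ∎

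### 3.3 There are no bottlenecks

**Lemma 7.** Given k, q and λ, there is q′ such that the following holds for large n. Let W be one part of a partition of V into at most k connected sets. If q-blocks B, B′ ⊂ W satisfy ℰ_W(f_{BB′}) ≤ λ, then some q′-region inside W contains both.

*Proof.* Suppose not, and extend the blocks periodically to the plane. By planar duality, B and B′ are separated by a circuit of q′-blocks, none contained in W, in which consecutive blocks share at least a corner. Choose a generic point outside W in each block. Joining consecutive points gives a polygon with segments of length at most 3/q′.

The complement of W is a union of at most k connected sets: the other parts and the exterior of Q. View the segments as edges of a multigraph on these sets. The polygon is a closed walk in this multigraph, so it decomposes into simple cycles.

A fixed path in W between the centres of B and B′ crosses the polygon an odd number of times. It therefore crosses the segments of one of these cycles an odd number of times. Join these at most k segments by paths outside W. We obtain a closed curve whose winding numbers about the two centres have different parity.

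Give each cell of W the sign ±1 according to this parity. Multiply the sign by a cutoff that is 0 within 4/q′ of the midpoints of the chosen segments, is 1 at distance at least (q′)^{−1/2} from all of them, and is interpolated logarithmically.

Inside W, the sign changes only across the segments. So the resulting function g has Dirichlet energy O(k/log q′). The segments penetrate at most 3/q′ into B or B′, so |⟨f_{BB′},g⟩| ≥ 1 for large q′. Hence ℰ_W(f_{BB′}) ≥ c(log q′)/k, which exceeds λ for large q′. ∎

**Proposition 8.** Fix k, α > β > 0 and η > 0. There is q′ such that, for large n and outside a set of total weight η, every partition of V into j ≤ k connected parts of size at least αN has these properties.

(i) There are q′-regions Kᵢ ⊂ Dᵢ that together miss at most βN cells.

(ii) There is a connected graph on {1,…,j} such that, for each of its edges {i,l}, some q′-region inside Dᵢ∪D_l contains Kᵢ∪K_l.

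*Proof.* By Lemma 6, choose q so that, outside weight η/2, cut q-blocks cover at most βN cells. From now on consider only partitions in which every part contains a q-block. Call one *pinched* if some part D contains q-blocks B, B′ with ℰ_D(f_{BB′}) > λ.

*Pinched partitions have weight at most C/λ*, where C depends on k and q. To see this, fix blocks B₀,B₁,…,B_j, and consider partitions with B₀∪B₁ ⊂ D₁ and Bᵢ ⊂ Dᵢ. Expand ℰ_{D₁}(f_{B₀B₁}) by (3), as a sum over splits (D,D′) of D₁.

For the functions f_{BᵢB₁} with i = 0,2,…,j, a forest spanning the refined partition has d(F)² = f_{B₀B₁}(D)². The forest also determines the original partition. Lemma 3 and (4) therefore give

Σ weight × ℰ_{D₁}(f_{B₀B₁}) ≤ (4q⁴)^j.

Markov's inequality and a sum over the choices of blocks and labels prove the assertion.

Next, for each pair of q-blocks fix a flow θ in V with divergence f_{BB′} and energy at most 4q⁴. Call two parts *strongly adjacent* if one of these flows has net flux at least k⁻² between them, in absolute value.

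*The strong adjacency graph is connected.* Indeed, divide the parts into two nonempty groups and choose a block on each side. The corresponding flow has flux 1 between the groups, shared among at most k² pairs of parts.

For any connected W, apply (3) to the divergence of the restriction of θ to W. This gives

Σ μ_W(D,D′) · (flux of θ from D to D′)² ≤ 4q⁴.

So splits into strongly adjacent parts have total μ_W-weight at most C, uniformly in W. Weights multiply under refinement. Hence partitions that become pinched when some strongly adjacent pair is merged also have weight at most C/λ.

Choose λ so large that these two exceptional sets have total weight at most η/2. For every remaining partition, apply Lemma 7 to all pairs of q-blocks within each part, and within each union of two strongly adjacent parts. Taking unions of the resulting regions gives (i) and (ii). ∎

## 4. Proof of Theorem 2

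Put β = (1−ε)/(4k), so every district has at least 4βN cells.

### 4.1 Nests

A *nest* is a sequence of smooth closed discs I₁,…,I_{k−1} in the interior of Q, each in the interior of the next. We require that the k regions into which their boundaries divide Q have areas strictly between (1−ε)/k and (1+ε)/k.

**Lemma 9.** Any two nests are joined by a finite sequence of nests in which one disc changes at a time.

*Proof.* By the smooth Schoenflies and annulus theorems, each nest is the image of concentric round discs under an orientation-preserving diffeomorphism ℝ² → int Q. Any two such diffeomorphisms are isotopic.

Along an isotopy, choose the radii so that the areas of the image discs interpolate linearly. This gives a continuous path of nests. The conditions defining a nest are open, so sufficiently close nests on the path can be interchanged one disc at a time. Compactness of the path finishes the proof. ∎

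A plan *follows* a nest if, in some order of the labels, the union of the first j districts is the interior of a cycle γ_j ∈ 𝒞(∂I_j,ρ) for each j < k. For small ρ, every such choice of cycles gives a plan.

Applying Lemma 4 successively shows that these plans have total weight at least c. Together with Lemma 6(i), this gives

c · weight(x) ≤ π(x) ≤ C · weight(x). (6)

We will repeatedly use the following observation.

**Redrawing.** Let W be the union of two adjacent districts. Suppose that:

- W contains a q″-region missing at most 3βN of its cells;
- W covers the 2ρ-neighbourhood of Γ;
- all cycles in 𝒞(Γ,ρ) split W legally.

Each part of a legal split has at least βN cells in the region, so Z(W) ≤ C by Lemma 6(i). By Lemma 4, one step of P produces the split along γ, with either prescribed labelling, with probability at least cν_Γ(γ). Here c depends only on k, ε, q″, Γ and ρ.

### 4.2 A common minorization

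**Proposition 10.** For every η > 0 there are t₀ and c₀ > 0 such that, for large n, there are a set 𝒢 of plans and a probability measure ν with

π(𝒢) ≥ 1−η, and P^{t₀}(x,·) ≥ c₀ν for all x ∈ 𝒢.

*Proof.* By (6) and Proposition 8, we may take 𝒢 to be the plans with properties (i) and (ii) of that proposition, for a suitable q′.

*Choosing a nest.* Let x ∈ 𝒢. The connected graph in (ii) has an edge joining a district of size at most N/k to one of size at least N/k. Number these two districts first. Number the rest so that each is joined to an earlier one.

Put V_j = D₁∪…∪D_j. These sets contain an increasing sequence of q′-regions, with the j-th missing at most βN cells of V_j. Let O_j be the interior of the corresponding union of dyadic squares in Q. It is connected and has area at least |V_j|/N − 2β.

Define

p₀ = |D₁|/N, p_j = (p_{j−1} + |D_{j+1}|/N)/2 for 1 ≤ j < k.

Our choice of the first pair and induction give |kp_j − 1| ≤ (1 − 2^{−j})ε for j ≥ 1. Also,

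p₁ + … + p_j = |V_{j+1}|/N − p_j < area(O_{j+1}).

A smooth disc in a connected open set can be enlarged within it to any area below that of the set, by attaching small disjoint discs along thin corridors. So there is a nest with I_j ⊂ O_{j+1} and area(I_j) = p₁+…+p_j.

*Reaching the nest.* At step j, merge D_{j+1} with the district V_j ∖ int γ_{j−1}, where int γ₀ is empty. Split the union along a cycle γ_j near ∂I_j.

The merged set is W = V_{j+1} ∖ int γ_{j−1}. It is connected, because a simple dual cycle splits a connected plane graph into two connected parts. The open set O_{j+1} ∖ I_{j−1} is connected too. Approximating it from inside gives, for small ρ, a q″-region in W that misses at most 3βN cells. The two new districts have areas close to p_j, which lies strictly inside the legal range.

Redrawing therefore applies at every step. After k−1 steps, the plan follows the nest with probability at least c.

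*Uniformity.* There are finitely many possible sequences (O_j). For each, the vector of district areas ranges over a compact set, and a nest chosen for one vector also works for all nearby vectors. Thus finitely many nests suffice for all x ∈ 𝒢 and all large n.

By Lemma 9, join each of these nests to one fixed nest I*. Choose a single ρ small enough for all the nests involved.

*Forgetting the start.* Each change of one disc can be carried out by a redrawing move. So with probability at least c, after boundedly many steps, the plan follows I*. Further redrawing moves exchange the labels of consecutive rings, so we can put the labels in a fixed order. Extra redrawing moves make all routes equally long.

Finally, redraw the k−1 cycles once more, in turn. The resulting law is at least a constant times ν = ∏_j ν_{∂I*_j}, which does not depend on x. ∎

### 4.3 Part (a)

Start two copies of the chain from independent samples of π, and run them in rounds of t₀ steps. Whenever both are in 𝒢, couple them to meet during the next round with probability at least c₀. Once they meet, keep them together.

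Each copy is stationary. So the probability u_s that they have not met after s rounds satisfies

u_{s+1} ≤ u_s − c₀(u_s − 2η).

Hence u_s ≤ 2η + (1−c₀)^s. By convexity and the coupling inequality, u_s bounds the sum in (a) at time st₀. Choose η small and then s large.

### 4.4 Part (b)

For an initial law at most Mπ, apply (a) with δ/M. It remains to show that, for every η > 0, the seed σ is within distance η of a law bounded by Mπ, with M independent of n.

We prove by induction on j that, after discarding an event of arbitrarily small probability, the law of (D₁,…,D_j,R_j) is at most a constant times its weight. This is trivial for j = 0.

Assume it for some j ≤ k−2. Then |R_j| ≥ (2−ε)N/k. By Proposition 8, after discarding another event of arbitrarily small probability, R_j contains a q′-region of area at least (2−ε)/k − β > 1/k.

This region contains a neighbourhood of a smooth disc of area 1/k, chosen from a finite list. By Lemma 4, the next split exists and its normalizing constant is at least c. Each split thus has conditional probability at most μ_{R_j}/c, which completes the induction.

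The same argument shows that the restart probability tends to zero. Now apply (6).

### 4.5 Part (c)

Let 𝒟 and 𝒟_rev be the Dirichlet forms of P and P_rev. Choose t₁ so that (a) holds with error η. For |g| ≤ 1,

Var_π(g) ≤ ⟨g,(I−P^{t₁})g⟩_π + 2η ≤ t₁𝒟(g) + 2η.

Fix z > 0. For a move with Z(W) ≥ z, we have P(x,y) ≤ (4m/z)P_rev(x,y).

Now consider plans with an adjacent pair for which Z(W) < z. Sum first over the splits of W, and then apply Lemma 6(i) to the merged partition. These plans have weight at most Cz, and so π-measure at most Cz by (6). Therefore

Var_π(g) ≤ (4mt₁/z) 𝒟_rev(g) + Ct₁z + 2η. (7)

The operator P_rev is positive semidefinite. Indeed, since Z(W) ≤ 2m, each of the k(k−1)/2 pairs contributes to I − P_rev an operator between 0 and (2/k²)I.

Let the initial law be ξ ≤ Mπ, and put g = P_rev^s(ξ/(Mπ)). Then 0 ≤ g ≤ 1, and the spectral theorem gives

𝒟_rev(g) ≤ max_{0≤u≤1} (1−u)u^{2s} ≤ 1/s.

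Moreover, ‖ξP_rev^s − π‖ ≤ M√Var_π(g). In (7), choose η small, then z small, and finally s = mt with t large. None of η, z and t depends on n.

This proves (c) for ξ. By §4.4, it also holds for σ. ∎

## References

1. H. Akitaya, S. Cannon, G. Herschlag, G. Schoenbach, K. Tapp, J. Tucker-Foltz. The balanced up-down walk. arXiv:2602.11993.
2. H. Akitaya, A. Gonczi, D. Souvaine, C. Tóth, T. Weighill. Reconfiguration of polygonal subdivisions via recombination. arXiv:2307.00704.
3. H. Akitaya, M. Korman, O. Korten, D. Souvaine, C. Tóth. Reconfiguration of connected graph partitions via recombination. arXiv:2011.07378.
4. S. Cannon. Irreducibility of recombination Markov chains in the triangular lattice. arXiv:2305.17239.
5. S. Cannon, M. Duchin, D. Randall, P. Rule. Spanning tree methods for sampling graph partitions. arXiv:2210.01401.
6. M. Charikar, P. Liu, T. Liu, T.-D. Vuong. On the complexity of sampling redistricting plans. arXiv:2206.04883.
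7. D. DeFord, M. Duchin, J. Solomon. Recombination: a family of Markov chains for redistricting. *Harvard Data Science Review*, 2021.
8. M. Emre, D. Jerison, E. Veomett. Connectivity of districting metagraphs. arXiv:2606.10152.
9. A. Kassel, R. Kenyon. Random curves on surfaces induced from the Laplacian determinant. *Annals of Probability*, 2017.
10. A. Kassel, T. Lévy. Determinantal random subgraphs. Preprint, 2022.
11. R. Lyons. Determinantal probability measures. *Publ. Math. IHÉS*, 2003.
12. R. Lyons, Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.
13. A. Procaccia, J. Tucker-Foltz. Compact redistricting plans have many spanning trees. SODA 2022; arXiv:2109.13394.
14. J. Tucker-Foltz. Locked polyomino tilings. arXiv:2307.15996.
15. S. Cannon, W. Pegden, J. Tucker-Foltz. Sampling balanced forests of grids in polynomial time. STOC 2024.
16. D. Wilson. Generating random spanning trees more quickly than the cover time. STOC 1996.
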